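\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\cV}{\mathcal V}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\GL}{GL}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newenvironment{proof}{\par\noindent{\sc Proof}\ }{\hfill$\Box$\par\medskip}

\title{\bf Reidemeister Zeta Functions and Congruences\\
for Linear, Solvable and Residually Finite Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

\subsection{The Reidemeister zeta function}

An endomorphism $\phi$ of a group $G$ defines an action
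$x\mapsto gx\phi(g)^{-1}$ of $G$ on itself. The orbits are the
$\phi$-conjugacy classes, and their number is the Reidemeister number
$R(\phi)$. When $\phi$ comes from a self-map of a compact polyhedron,
these orbits label the fixed point classes of the map. One calls $\phi$
{\it tame} if $R(\phi^n)<\infty$ for all $n\ge1$, and then puts
$$
R_\phi(z)=\exp\left(\sum_{n=1}^\infty\frac{R(\phi^n)}{n}z^n\right).
$$

Fel'shtyn's monograph \cite{F} asks when this function is rational. It
proves rationality for finite groups, for eventually commutative
endomorphisms of finitely generated groups, for direct sums of $\Z^r$ and
a finite group, and for finitely generated torsion free nilpotent groups.
Infra-nilmanifolds and infra-solvmanifolds of type (R) were treated later
in \cite{DD,FL}. Der\'e \cite{De} showed that a virtually polycyclic group
with a tame injective endomorphism is virtually nilpotent. Der\'e and
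Pengitore \cite{DP} extended this to finitely generated residually finite
groups that are virtually solvable of finite abelian ranks. Recently
Tertooy \cite{Te} obtained rationality for all virtually polycyclic groups.

All of these results concern groups of finite rank, or reduce at once to
such groups. We remove the restriction on the rank.

\begin{quote}
(I) {\it The Reidemeister zeta function is rational for every tame
endomorphism of a finitely generated group which is linear over some field
or virtually solvable. In fact some image $\phi^j(G)$ is virtually
nilpotent} (Theorem \ref{rational}).
\end{quote}

Fel'shtyn and Troitsky \cite{FT2} conjectured that a finitely generated
residually finite group having an automorphism with $R(\phi)<\infty$ is
virtually solvable. This is known for groups of finite upper rank
\cite{Tr}; see \cite{FN} for related results on algebraic groups. On the
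way to (I) we prove the conjecture for all finitely generated linear
groups, even for injective endomorphisms (Theorem \ref{linear}).

\subsection{Congruences for Reidemeister numbers}

The Main Theorem of \cite[Chapter 5]{F} is an analogue of Dold's
congruences for Lefschetz numbers \cite{Do}. It states that
\begin{equation}\label{gauss}
\sum_{d\mid n}\mu(d)\,R(\phi^{n/d})\equiv0\pmod n
\end{equation}
for tame endomorphisms that eventually take values in a finitely generated
invariant subgroup which is almost abelian, or torsion free and nilpotent.
The proof identifies $R(\phi^n)$ with a number of fixed points on a unitary
dual. This method, now called the twisted Burnside--Frobenius theorem, has
been extended to automorphisms of virtually polycyclic groups \cite{FT1},
to endomorphisms of polycyclic groups \cite{FT3}, and by Troitsky
\cite{Tr} to automorphisms of residually finite groups of finite Pr\"ufer
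rank. The paper \cite{Tr} also gives references for certain wreath
products. We avoid representations and prove the following.

\begin{quote}
(II) {\it The congruence (\ref{gauss}) holds for every endomorphism of
every finitely generated residually finite group, provided only that
$R(\phi^n)<\infty$} (Theorem \ref{main}).

(III) {\it Every sequence of positive integers is the sequence $R(\phi^n)$
for an automorphism of a $2$-generated group} (Theorem \ref{any}).
\end{quote}
By (III), neither (I) nor (II) extends to all finitely generated groups.

\subsection{Contents}

Section 2 recalls two lemmas. Section 3 proves (I), and Sections 4 and 5,
which are independent of Section 3, prove (II) and (III). The
classification of finite simple groups enters only for linear groups,
through a theorem of Guralnick and Navarro. The preprint \cite{Te} is used
only in the last step of (I), for virtually nilpotent groups.

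\section{Reidemeister numbers of a group endomorphism}

A subgroup $H$ is {\it invariant} if $\phi(H)\subset H$. We write $\phi_H$
and $\phi_{G/H}$ for the induced maps. In a finitely generated group the
intersection of all subgroups of index at most $m$ is normal, has finite
index, and is invariant under every endomorphism.

\begin{lemma}\label{basic}
(a) If $H$ is invariant and contains some $\phi^j(G)$, then
$R(\phi_H^n)=R(\phi^n)$ for all $n$.

(b) If $N$ is invariant and normal, then $R(\phi_{G/N})\le R(\phi)$ and
$R(\phi_N)\le R(\phi)\cdot\#\Fix(\phi_{G/N})$.
\end{lemma}

\begin{proof}
Part (a) is \cite[Lemma 33]{F}. The first inequality in (b) is clear. If
$x$ and $gx\phi(g)^{-1}$ both lie in $N$, then $gN\in\Fix(\phi_{G/N})$.
So a $\phi$-conjugacy class contains at most $\#\Fix(\phi_{G/N})$ classes
of $\phi_N$.
\end{proof}

In particular, tameness passes to quotients and to invariant normal
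subgroups of finite index. The next lemma goes back to Jabara \cite{J};
see also \cite{Tr}.

\begin{lemma}\label{stab}
Suppose that the invariant normal subgroups of finite index in $G$ have
trivial intersection and that $R(\phi)<\infty$. Then all stabilizers of
the action $x\mapsto gx\phi(g)^{-1}$ are finite. In particular
$\Fix(\phi)$ is finite.
\end{lemma}

\begin{proof}
In the quotient by such a subgroup the class equation reads
$1=\sum1/c_i$. Here the $c_i$ are the orders of the stabilizers, and there
are at most $R(\phi)$ terms. As Landau observed, such equations have only
finitely many solutions in positive integers. So the $c_i$ are bounded
independently of the quotient. Every finite subset of a stabilizer in $G$
embeds in a stabilizer in one of these quotients.
\end{proof}

\section{The Reidemeister zeta function}

\begin{quotation}
{\sc Problem.} Which finitely generated groups have tame endomorphisms,
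and are the resulting zeta functions rational?
\end{quotation}

\subsection{Periodic ideals}

For a ring endomorphism $\sigma$, the symbol $\sigma^{-j}$ denotes the
preimage under $\sigma^j$.

\begin{lemma}\label{primes}
Let $\sigma$ be an endomorphism of a commutative Noetherian ring and $I$ an
ideal with $\sigma^{-1}(I)=I$. Then $\sigma^{-1}$ permutes the minimal
primes over $I$.
\end{lemma}

\begin{proof}
If these primes are $P_1,\dots,P_s$, then
$\sqrt I=\bigcap\sigma^{-1}(P_j)$. Each $P_i$ therefore contains some
$\sigma^{-1}(P_j)$, and equals it by minimality. A finite set contained in
its own image is permuted.
\end{proof}

We need a theorem of Hrushovski \cite{Hr}, proved geometrically in
\cite[Theorem 0.1]{V}. {\it Let $C$ and $Y$ be irreducible varieties over
$\overline\F_q$, with $Y$ defined over $\F_q$, and let $c_1,c_2:C\to Y$ be
dominant morphisms. For all large $s$ there is $y\in C(\overline\F_q)$
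with $c_2(y)={\rm Fr}_{q^s}(c_1(y))$.} The following consequence is in the
spirit of Borisov and Sapir \cite{BS}.

\begin{lemma}\label{periodic}
Let $D$ be an integral domain which is finitely generated as a ring,
$\sigma$ an injective endomorphism of $D$, and $0\ne g\in D$. There are a
maximal ideal $\m$ and $m\ge1$ such that $\sigma^{-m}(\m)=\m$ and
$\sigma^j(g)\notin\m$ for all $j\ge0$. The field $D/\m$ is finite.
\end{lemma}

\begin{proof}
We may replace $\sigma$ by $\sigma^l$ if we also replace $g$ by
$g\sigma(g)\cdots\sigma^{l-1}(g)$.

Suppose first that $D$ has characteristic $0$. By generic freeness there
is $h\ne0$ such that $D[1/\sigma(h)]$ is free over
$\sigma(D)[1/\sigma(h)]$. Hence, for every prime $p$, the relation
$\sigma(a)\in pD$ implies $a\in pD[1/h]$. By generic freeness over $\Z$ we
can choose $p$ to be a non-unit of $D$ and a non-zero-divisor on $D/ghD$.
Then $gh$ is a non-zero-divisor on $D/pD$. It follows that
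$\sigma^{-1}(pD)=pD$ and that no minimal prime over $pD$ contains $g$. By
Lemma \ref{primes} we may pass to a power of $\sigma$ and to the quotient
by one of these primes.

So let $D$ have characteristic $p$. Then $\sigma$ defines a dominant
self-map $f$ of ${\rm Spec}(D\otimes\overline\F_p)$ commuting with
Frobenius. After passing to a power, $f$ maps an irreducible component $Y$
dominantly to itself. Apply Hrushovski's theorem to the nonempty open set
$C=\{g\ne0\}\subset Y$, with $c_1$ the inclusion and $c_2=f$. We get a
point $y$ with $g(y)\ne0$ and $\sigma(a)(y)=a(y)^{q^s}$ for all $a\in D$.
Take $\m=\{a\in D:a(y)=0\}$.
\end{proof}

\subsection{Endomorphisms of linear groups}

Guralnick and Navarro \cite{GN} proved that {\it a normal subgroup $N$ of
a finite group is solvable if all elements of some coset $Nx$ are
conjugate.} Let $\cN$ be the set of normal subgroups $N$ of finite index
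in $G$ with $\phi^{-1}(N)=N$. It contains $G$ and is closed under finite
intersections.

\begin{lemma}\label{prosolv}
If $R(\phi)<\infty$, there is $G_0\in\cN$ whose image in $G/N$ is solvable
for every $N\in\cN$.
\end{lemma}

\begin{proof}
Choose $G_0\in\cN$ with $R(\phi_{G/G_0})$ maximal. We may assume
$N\subset G_0$. Then $G/N\to G/G_0$ is bijective on twisted conjugacy
classes, so $G_0/N$ lies in the class of $1$. The map $\alpha=\phi_{G/N}$
is an automorphism. In the finite group $(G/N)\rtimes\langle\alpha\rangle$
all elements of the coset $(G_0/N)\alpha$ are therefore conjugate. So
$G_0/N$ is solvable.
\end{proof}

To produce members of $\cN$ we use periodic points on the variety of
representations, an idea from \cite{BS}.

\begin{theorem}\label{linear}
Let $G$ be a finitely generated subgroup of $\GL_n(F)$, where $F$ is a
field, and let $\phi$ be an endomorphism with $R(\phi)<\infty$. Then
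$\phi^j(G)$ is virtually solvable for some $j$. In particular, if $G$ is
not virtually solvable, every injective endomorphism of $G$ has infinite
Reidemeister number.
\end{theorem}

\begin{proof}
The functor ${\rm Hom}(G,\GL_n(-))$ is represented by a finitely generated
commutative ring $B$. Let $\rho:G\to\GL_n(B)$ be the universal
representation and $\sigma$ the endomorphism of $B$ with
$\sigma(\rho(g))=\rho(\phi(g))$. Let $\p$ be the kernel of the map
$B\to F$ given by the inclusion of $G$. The reduction of $\rho$ modulo
$\sigma^{-i}(\p)$ has kernel $\ker\phi^i$.

The ideals $I_j=\bigcap_{i\ge j}\sigma^{-i}(\p)$ increase, and
$\sigma^{-1}(I_j)=I_{j+1}$. Fix $j$ with $I_j=I_{j+1}$, and a minimal
prime $P$ over $I_j$ contained in $\sigma^{-j}(\p)$. The reductions of
$\rho$ modulo $I_j$ and modulo $\sigma^{-j}(\p)$ both have kernel
$\ker\phi^j$. Hence so does the reduction modulo $P$. By Lemma
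\ref{primes}, a power of $\sigma$ induces an injective endomorphism of
$D=B/P$.

Let $g\notin\ker\phi^j$. Apply Lemma \ref{periodic} to an entry of
$\rho(g)-1$ which is nonzero in $D$. The kernel $N$ of
$G\to\GL_n(D/\m)$ has finite index, omits $g$, and satisfies
$\phi^{-m}(N)=N$ for some $m\ge1$. Thus
$\bigcap_{0\le i<m}\phi^{-i}(N)\in\cN$, and the group $G_0$ of Lemma
\ref{prosolv} has solvable image in $\GL_n(D/\m)$. By Zassenhaus's theorem
\cite[Chapter 3]{W}, the derived length of this image is at most a number
$\delta$ depending only on $n$. So $g\notin G_0^{(\delta)}$. As $g$ was
arbitrary, $G_0^{(\delta)}\subset\ker\phi^j$.
\end{proof}

\subsection{Semilinear maps over an integral domain}

An additive self-map $t$ of a module is {\it $\sigma$-semilinear} if
$t(sa)=\sigma(s)t(a)$. It is tame precisely when all $1-t^n$ have finite
cokernel. The valuations used below are of the kind studied by Bieri and
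Groves \cite{BG}.

\begin{proposition}\label{domain}
Let $D$ be an integral domain with fraction field $K$, generated as a ring
by a finitely generated group $Q$ of units. Let $\sigma$ be an injective
endomorphism of $D$ which restricts to a tame endomorphism of $Q$. Suppose
that a finitely generated torsion free $D$-module $A\ne0$ has a tame
$\sigma$-semilinear map $t$ such that $tA$ spans $K\otimes_DA$. Then $Q$
is finite.
\end{proposition}

\begin{proof}
The hypotheses persist when $(\sigma,t)$ is replaced by a power. Suppose
that $Q$ is infinite. By tameness, no eigenvalue of $\sigma$ on
$Q\otimes\Q$ is a root of unity. Let $k$ be the prime field of $K$. Its
algebraic closure in $K$ is a finite extension of $k$, on which $\sigma$
has finite order. So elements of infinite order in $Q$ are transcendental
over $k$, and $K$ has transcendence degree $d\ge1$.

\medskip\noindent{\it A family of valuations.}
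Fix real numbers $\omega_1,\dots,\omega_d$ which are linearly independent
over $\overline\Q$, and let $\Omega$ be their $\Q$-span. Let $\cV$ be the
set of valuations $v:K^\times\to\Omega$, trivial on $k$, such that $v(Q)$
spans $\Omega$. Since $\sigma(Q)$ has finite index in $Q$, the set $\cV$
is closed under $v\mapsto v\circ\sigma$. Fix generators $x_1,\dots,x_s$ of
$Q$ and put
$$
|v|=\max_i|v(x_i)|,\qquad Q_v=\{q\in Q:v(q)=0\}.
$$
We claim:
\begin{enumerate}
\item[(i)] $\bigcap_{v\in\cV}Q_v$ is the torsion subgroup of $Q$;
\item[(ii)] for each $f\in K^\times$ there is $C_f$ with
$|v(f)|\le C_f|v|$ for all $v\in\cV$;
\item[(iii)] there are only finitely many subgroups $Q_v$;
\item[(iv)] there is an integer $\nu\ge1$ with
$\nu\,v(K^\times)\subset v(Q)$ for all $v\in\cV$.
\end{enumerate}
For (i), complete an element of infinite order to a transcendence basis
contained in $Q$. Take the monomial valuation with values $\omega_i$ on
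this basis, and extend it to $K$.

Given $v\in\cV$, choose $d$ generators $x_i$, $i\in I$, with
$\Q$-independent values. Distinct monomials in them have distinct values,
so they form a transcendence basis $x_I$. For each of the finitely many
possible $I$, fix a nontrivial polynomial relation over $k$ between $f$
and $x_I$. Two of its terms must have the same value, and they involve
different powers of $f$. Hence $v(f)$ is a rational linear combination of
the $v(x_i)$, $i\in I$, with coefficients from a finite set independent of
$v$. This gives (ii), and (iii) follows on taking $f=x_1,\dots,x_s$.
Finally $[v(K^\times):v(Q)]\le[K:k(x_I)]$, which gives (iv).

We have $Q_{v\circ\sigma}=\{q\in Q:\sigma(q)\in Q_v\}$. The group $Q_v$ is
determined by its span in $Q\otimes\Q$, where $\sigma$ is invertible. So
taking preimages permutes the groups $Q_v$, and after passing to a power
it fixes each of them. Then $\sigma$ induces an injective endomorphism
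$M_v$ of $Q/Q_v\cong\Z^d$.

\medskip\noindent{\it Case 1: $\Delta=|\det M_v|>1$ for some $v$.}
Pass to a power so that $\Delta>\nu^d$. The group $Q/\sigma(Q)Q_v$ has
order $\Delta$ and is generated by $d$ elements. So there is $x\in Q$ with
$x^\nu\notin\sigma(Q)Q_v$. Each $v_j=v\circ\sigma^j$ has kernel $Q_v$ on
$Q$. Applying (iv) to $v_{j+1}$ we obtain
\begin{equation}\label{ram}
v_j(xq^\Delta)\notin v_j(\sigma K^\times)\qquad(q\in Q,\ j\ge0).
\end{equation}

Let $w\in(Q/Q_v)\otimes\overline\Q$ be an eigenvector of $M_v$ whose
eigenvalue $\lambda$ satisfies $|\lambda|>1$. By the choice of the
$\omega_i$ we have $v(w)\ne0$, and $v_j(w)=\lambda^jv(w)$. Thus
$S_j=|v_0|+\dots+|v_j|$ grows at least exponentially, and
$|v_j|/S_j=1-S_{j-1}/S_j$ does not tend to $0$. Hence there are
$\varepsilon>0$ and $y\in\{x_1^{\pm1},\dots,x_s^{\pm1}\}$ such that
\begin{equation}\label{neg}
v_j(y)\le-\varepsilon S_j\quad\mbox{for infinitely many }j.
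\end{equation}
In particular $y\notin Q_v$, so $v_j(y)\ne0$ for all $j$.

Choose a basis $b_1,\dots,b_r\in A$ of $K\otimes A$. In coordinates
$ta=U\sigma(a)$ with $U\in\GL_r(K)$. The valuation of a vector will mean
the least valuation of its coordinates. Infinitely many of the elements
$xy^{\Delta i}\,t(b_1)$, $i\ge1$, lie in one coset of $(1-t)A$. So there
are $i<l$, with $l$ as large as we please, and $0\ne a\in A$ such that
$$
a-ta=c\,t(b_1),\qquad c=xy^{\Delta i}-xy^{\Delta l}.
$$
Equivalently, $U^{-1}a=\sigma(a)+cb_1$. The two terms of $c$ have
different values under $v_j$, so $v_j(c)$ is the smaller of these values.
By (\ref{ram}) there is no cancellation in the first coordinate, and
$$
\min\{v_{j+1}(a),v_j(c)\}=v_j(U^{-1}a)\ge v_j(a)-C|v_j|\qquad(j\ge0).
$$
By (ii), the constant $C$ depends only on $U$. Induction on $j$ gives
$v_j(c)\ge v_0(a)-CS_j$. But for the indices in (\ref{neg}),
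$$
v_j(c)\le v_j(xy^{\Delta l})\le(C_x-\varepsilon\Delta l)S_j.
$$
Choosing $l$ with $\varepsilon\Delta l>C+C_x$ and then letting
$j\to\infty$, we get a contradiction.

\medskip\noindent{\it Case 2: $\det M_v=\pm1$ for all $v$.}
Then $d\ge2$, since $\pm1$ is not an eigenvalue. By (i), all eigenvalues
of $\sigma$ on $Q\otimes\Q$ are algebraic units. So $\sigma$ is bijective
on $Q$ modulo torsion, as well as on the finite torsion subgroup. It is
therefore an automorphism of $D$, and $tA$ is a submodule of full rank.
Choose $g\ne0$ with $gA\subset tA$. Then
$g\sigma(g)\cdots\sigma^{m-1}(g)A\subset t^mA$ for all $m$.

Take $\m$ and $m$ from Lemma \ref{periodic}. The map $t^m$ induces a
surjection, hence a bijection, of the finite group $A/\m A$. Passing to a
power, we may assume that $\sigma(\m)=\m$, that $t$ is the identity on
$A/\m A$, and that $\sigma$ is the identity on the finite ring $D/\m^2$.
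Then $(1-t)\m^iA\subset\m^{i+1}A$ for all $i\ge0$, whence
$$
\#(A/\m^iA)\le\#\big(A/(1-t)^iA\big)\le\#\big(A/(1-t)A\big)^i.
$$
So the length of $A/\m^iA$ is $O(i)$. But $A$ is faithful, so its
Hilbert--Samuel polynomial at $\m$ has degree $\dim D_\m\ge d\ge2$. This
is again a contradiction.
\end{proof}

\subsection{Modules over nilpotent groups}

We use two facts, due essentially to P.~Hall, about a polycyclic group $Q$
and a Noetherian integral domain $D$ (see \cite{Ha} and
\cite[Chapters 1 and 9]{MR}). The group ring $DQ$ is Noetherian. Moreover,
for every finitely generated $DQ$-module $X$ there is $0\ne g\in D$ such
that $X[1/g]$ is free over $D[1/g]$. For related work on endomorphisms of
abelian-by-polycyclic groups see \cite{RS}.

Call an abelian group $A$ with an endomorphism $t$ {\it small} if some
$t^jA$ is a finitely generated abelian group. This property is unchanged
when $t$ is replaced by a power.

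\begin{proposition}\label{module}
Let $\phi$ be a tame endomorphism, with finite kernel, of a finitely
generated virtually nilpotent group $Q$. Let $A$ be a finitely generated
$\Z Q$-module with a tame $\phi$-semilinear map $t$. Then $A$ is small.
\end{proposition}

\begin{proof}
We use induction on the Hirsch length of $Q$, the case of finite $Q$ being
trivial. Passing to an invariant normal subgroup of finite index, assume
that $Q\ne1$ is torsion free nilpotent. Then $\phi$ is injective and
$\phi(Q)$ has finite index. The centralizer of a subgroup of finite index
is the centre $Z$ of $Q$, so $\phi(Z)\subset Z$. Let $\sigma$ be the
induced endomorphism of the group ring $S=\Z[Z]$.

If $1\ne Z_1\subset Z$ is invariant, then $\phi_{Q/Z_1}$ is tame. Its
image has finite index, so its kernel is finite. The induction hypothesis
therefore gives:
\begin{quote}
(A) If a nontrivial invariant subgroup of $Z$ acts trivially on $A$, then
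$A$ is small.
\end{quote}
A {\it counterexample} will mean a pair $(A,t)$ which satisfies the
hypotheses for some power of $\phi$ and is not small. We also have:
\begin{quote}
(B) If $A$ is a counterexample, $B$ is a $t$-invariant submodule, and
$A/B$ is small, then $B$ is a counterexample.
\end{quote}
Indeed, the kernel of $1-t^n$ on $A/B$ lies in a finitely generated group
$t^j(A/B)$. On this group $1-t^n$ has finite cokernel by Lemma
\ref{basic}(a), and hence finite kernel. So $t$ is tame on $B$ by Lemma
\ref{basic}(b). Also $t^jA\subset F+B$ for a finitely generated subgroup
$F$, so $A$ would be small if $B$ were.

Suppose that counterexamples exist, and choose one with $I=\Ann_S(A)$
maximal. We keep writing $\phi$ and $\sigma$ for the relevant powers.

\medskip\noindent{\it Step 1: reduction to a torsion free module.}
The submodules $\ker t^j$ stabilize. Dividing by their union we obtain a
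counterexample on which $t$ is injective. Its annihilator is still $I$, by
maximality. The ideals $I_j=\Ann_S(t^jA)$ increase, and now
$\sigma^{-1}(I_{j+1})=I_j$. Since they stabilize, they are all equal, and
$\sigma^{-1}(I)=I$. By Lemma \ref{primes} we may assume
$\sigma^{-1}(P)=P$ for every minimal prime $P$ over $I$.

Some product $P_1\cdots P_l$ of such primes lies in $I$. If $I$ is not
prime, each $P_i$ is strictly larger than $I$. Maximality and (B) then
show successively that $P_1A,\ P_2P_1A,\ \dots,\ 0$ are counterexamples,
which is absurd. So $D=S/I$ is a domain on which $\sigma$ is injective.
The kernel of $Z\to D^\times$ is invariant, so it is trivial by (A).

The $D$-torsion of $A$ is a $t$-invariant $\Z Q$-submodule. Being finitely
generated, it is killed by a nonzero element of $D$, and so is not a
counterexample. By (B) we may divide by it. Thus we assume that $A$ is
torsion free over $D$. Let $K$ be the fraction field of $D$.

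\medskip\noindent{\it Step 2: we may assume that $t$ preserves linear
independence over $K$.}
Let $L$ be the direct limit of $K\to K\to\cdots$ under $\sigma$. This is a
field on which $\sigma$ is bijective. The kernels of the powers of
$\sigma\otimes t$ are submodules of the Noetherian $LQ$-module
$L\otimes_DA$. So for large $j$ the map $\sigma\otimes t$ is injective on
the image of its $j$-th power, which is the $L$-span of $t^jA$.

Replace $A$ by $D\,t^jA$ and $Q$ by $Z\phi^j(Q)$. The centre and the
Hirsch length do not change, and by Lemma \ref{basic}(a) we still have a
counterexample. Now $\sum c_it(a_i)=0$ with $c_i\in K$ implies
$\sum\sigma^{-1}(c_i)\otimes a_i=0$ in $L\otimes A$, which proves the
assertion. The maximality of $I$ will not be used again.

\medskip\noindent{\it Step 3: the rank $r=\dim_K(K\otimes A)$ is finite.}
An element $z\in Z\cap[Q,Q]$ acts on $K\otimes A$ as a scalar with
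determinant $1$. So $z^r=1$ and $z=1$. A nontrivial normal subgroup of a
nilpotent group meets the centre nontrivially, hence $Q=Z$. By Step 2,
$tA$ spans $K\otimes A$. Proposition \ref{domain} says that $Q$ is finite,
a contradiction.

\medskip\noindent{\it Step 4: the rank is infinite.}
Both $A$ and $A/DtA$ are finitely generated modules over the group ring
$D[\phi(Q)]$. Choose $g\ne0$ such that both become free over $D[1/g]$. Let
$(a_i)$ be a basis of $A[1/g]$ contained in $A$.

Let $\m$ be a maximal ideal containing neither $g$ nor $\sigma(g)$. The
$t(a_i)$ generate $(DtA)_\m$ and are independent by Step 2. As $(DtA)_\m$
is a direct summand of $A_\m$, they remain independent in $A/\m A$. The
ideal $\sigma^{-1}(\m)$ is maximal, since $D/\m$ is finite, and the $a_i$
give a basis of $A/\sigma^{-1}(\m)A$. So $t$ induces an injection
$$
A/\sigma^{-1}(\m)A\longrightarrow A/\m A.
$$
Now take $\m$ and $m$ from Lemma \ref{periodic}, and apply this to each
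$\sigma^{-j}(\m)$. We find that $t^m$ is injective on $A/\m A$. This is an
infinite dimensional space over a finite field, so it is not small. On the
other hand, the kernel of $Z\to(D/\m)^\times$ is nontrivial, is invariant
under $\phi^m$, and acts trivially on $A/\m A$. This contradicts (A).
\end{proof}

\subsection{Rationality for linear and solvable groups}

\begin{theorem}\label{rational}
Let $G$ be a finitely generated group which is linear over a field or
virtually solvable, and let $\phi$ be a tame endomorphism of $G$. Then
$\phi^j(G)$ is virtually nilpotent for some $j$, and $R_\phi(z)$ is a
rational function.
\end{theorem}

\begin{proof}
By Lemma \ref{basic}(a) we may replace $G$ by any $\phi^j(G)$. So by
Theorem \ref{linear} we may assume that $G$ is virtually solvable. For the
first assertion we may also pass to an invariant normal subgroup of finite
index. We thus assume that $G\ne1$ is solvable, and use induction on the
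derived length.

Let $A$ be the last nontrivial term of the derived series. By induction,
the image of a high power of $\phi_{G/A}$ is virtually nilpotent. Such a
group satisfies the maximal condition on subgroups, so $\phi_{G/A}$ is
injective on the image of its $j$-th power for large $j$. Replace $G$ by
$\phi^j(G)$ and $A$ by $A\cap\phi^j(G)$. Now $Q=G/A$ is virtually
nilpotent, and $\phi_Q$ is injective and tame.

As $Q$ is finitely presented, $A$ is a finitely generated $\Z Q$-module.
As $Q$ is residually finite, Lemmas \ref{stab} and \ref{basic}(b) show that
$t=\phi_A$ is tame. By Proposition \ref{module}, $\phi^j(A)$ is finitely
generated for large $j$. Hence $\phi^j(G)$ is virtually polycyclic, and
after increasing $j$ the restriction of $\phi$ to it is injective. A
virtually polycyclic group with a tame injective endomorphism is virtually
nilpotent \cite[Theorem 3.12]{De}. This proves the first assertion.

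Return to the original group. By Lemma \ref{basic}(a), $R_\phi(z)$ is the
zeta function of a tame endomorphism of a finitely generated virtually
nilpotent group. Tertooy \cite{Te} proved that the zeta function of a tame
endomorphism of a virtually polycyclic group is rational.
\end{proof}

Fel'shtyn \cite[Chapter 5]{F} expected injective endomorphisms of groups
of exponential growth to have infinite Reidemeister number. This fails for
some polycyclic groups \cite{GW}. Theorem \ref{rational} shows that it
becomes true for linear and solvable groups once iterates are allowed.

\begin{corollary}
Let $\phi$ be an injective endomorphism of a finitely generated linear or
virtually solvable group of exponential growth. Then $R(\phi^n)=\infty$
for some $n$.
\end{corollary}

\section{Congruences for Reidemeister numbers}

\subsection{Counting commuting pairs}

We count commuting pairs in the mapping torus in two ways. For finite
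groups, counts of this kind appear in \cite{BW} and \cite{ST}, and a
related count with torsion elements is used in \cite{Te}. The point here
is that only the stabilizers need to be finite.

\begin{proposition}\label{count}
Let $\phi$ be an endomorphism of any group $G$. Suppose that
$R(\phi^n)<\infty$ and that the action $x\mapsto gx\phi^n(g)^{-1}$ has
finite stabilizers. Then there is a permutation $T$ of a finite set such
that $T^n=1$ and
$$
R(\phi^d)=\#\Fix(T^d)\qquad\mbox{for all }d\mid n.
$$
\end{proposition}

\begin{proof}
We first reduce to automorphisms. Let $H$ be the direct limit of
$G\to G\to\cdots$ under $\phi$. It comes with an automorphism $\alpha$ and
a homomorphism $\iota:G\to H$ such that
$$
\alpha\iota=\iota\phi,\qquad H=\bigcup_j\alpha^{-j}(\iota G),\qquad
\ker\iota=\bigcup_j\ker\phi^j.
$$
Every element is $\psi$-conjugate to its image under $\psi$, for any
endomorphism $\psi$. A high power of $\alpha^d$ moves a given element of
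$H$ into $\iota G$, and turns a given twisted conjugacy relation into the
image of one that holds in $G$. Hence $\iota$ induces a bijection of
classes, and $R(\alpha^d)=R(\phi^d)$ for all $d$.

The stabilizer of $x\in G$ is $\Fix(\psi)$, where
$\psi(g)=x\phi^n(g)x^{-1}$. The stabilizer of $\iota(x)$ is the fixed
group of the corresponding automorphism $\tilde\psi$ of $H$. If
$\tilde\psi(h)=h$, then $h=\tilde\psi^j(h)\in\iota G$ for large $j$, say
$h=\iota(g)$. Now $g^{-1}\psi(g)\in\ker\iota=\bigcup\ker\psi^j$. So for
large $j$ the element $\psi^j(g)$ is fixed by $\psi$, and it maps to $h$.
Thus the stabilizers in $H$ are finite as well.

So let $\phi$ be an automorphism, and put $\Gamma=G\rtimes\langle t\rangle$
with $t$ of infinite order and $tgt^{-1}=\phi(g)$. The $\phi^d$-conjugacy
classes correspond to the $G$-conjugacy classes in the coset $Gt^d$, and
the stabilizers become centralizers in $G$. Let $T$ be conjugation by $t$,
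acting on the finite set of $G$-classes in $Gt^n$. The class of $y$ is
fixed by $T^d$ exactly when $y$ commutes with an element of $Gt^d$. In
particular $T^n=1$.

Fix $d\mid n$ and let $G$ act by conjugation on
$$
\{(x,y)\in Gt^d\times Gt^n:xy=yx\}.
$$
Give the orbit of $(x,y)$ the weight $1/\#(C_G(x)\cap C_G(y))$, and let
$m\in[0,\infty]$ be the sum of the weights. Recall that if a finite group
$C$ acts on a finite set $E$, the weights of its orbits, defined in the
same way, add up to $\#E/\#C$.

For $x\in Gt^d$ the group $C_G(x)\subset C_G(x^{n/d})$ is finite. The
elements of $Gt^n$ commuting with $x$ form the coset $C_G(x)x^{n/d}$. The
orbits of pairs lying over the class of $x$ correspond to the orbits of
$C_G(x)$ on this coset, so their total weight is $1$. Hence
$m=R(\phi^d)$.

For $y\in Gt^n$, the elements of $Gt^d$ commuting with $y$ form a coset of
$C_G(y)$ if $T^d$ fixes the class of $y$. Otherwise there are none. The
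total weight over this class is accordingly $1$ or $0$. Hence
$m=\#\Fix(T^d)$.
\end{proof}

\subsection{Main Theorem}

\begin{theorem}[Congruences for the Reidemeister numbers]\label{main}
Let $G$ be a residually finite group which is finitely generated or, more
generally, has finitely many subgroups of each finite index. Let $\phi$ be
an endomorphism of $G$ with $R(\phi^n)<\infty$. Then
$R(\phi^d)\le R(\phi^n)$ for all $d\mid n$, and
$$
\sum_{d\mid n}\mu(d)\,R(\phi^{n/d})
$$
is a non-negative integer divisible by $n$.
\end{theorem}

\begin{proof}
The invariant normal subgroups of finite index have trivial intersection.
By Lemma \ref{stab} for $\phi^n$, Proposition \ref{count} applies. By
M\"obius inversion the sum is the number of points of least period $n$ for
$T$. These points fall into orbits of length $n$.
\end{proof}

Groups of finite Pr\"ufer rank have finitely many subgroups of each finite
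index \cite{Tr}, so the theorem includes the congruences that follow from
\cite{Tr}.

\begin{corollary}
If $G$ is as in Theorem \ref{main} and $\phi$ is tame, then
$$
R_\phi(z)=\prod_{n\ge1}(1-z^n)^{-b_n}
$$
with non-negative integers $b_n$.
\end{corollary}

\begin{proof}
Let $nb_n$ be the sum in Theorem \ref{main}. Then
$R(\phi^n)=\sum_{d\mid n}db_d$, so the two sides have the same logarithm.
\end{proof}

\subsection{Reidemeister numbers of a continuous map}

The Reidemeister number of a map equals that of the induced endomorphism
of the fundamental group \cite[Chapter 1]{F}. Theorems \ref{rational} and
\ref{main} therefore give:

\begin{corollary}
Let $f$ be a self-map of a compact connected polyhedron $X$.

(a) If $\pi_1(X)$ is residually finite and $R(f^n)<\infty$, then
$\sum_{d\mid n}\mu(d)R(f^{n/d})\equiv0\pmod n$.

(b) If $\pi_1(X)$ is linear or virtually solvable and all $R(f^n)$ are
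finite, then the Reidemeister zeta function of $f$ is rational.
\end{corollary}

\section{Wider classes of groups}

We adapt Osin's construction of finitely generated groups with two
conjugacy classes \cite{O}, keeping track of a homomorphism to $\Z$. We
need the following facts. In (2)--(4), $\Gamma$ is torsion free and
hyperbolic relative to a subgroup $C$. The subgroup $H$ is {\it suitable},
which for torsion free $\Gamma$ means that $H$ is not cyclic and contains
an element not conjugate into $C$.
\begin{enumerate}
\item[(1)] Let $u$ be an element of the base of an HNN extension which is
not conjugate in the base into either associated subgroup. An element of
the base conjugate to $u$ in the extension is conjugate to $u$ in the
base. If $u$ is not a proper power in the base, it is not one in the
extension \cite[Lemma 2.14]{HO}.
\item[(2)] $C$ is malnormal in $\Gamma$ \cite[Lemma 2.4]{HO}.
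\item[(3)] An element not conjugate into $C$ lies in a unique maximal
cyclic subgroup $\langle\gamma\rangle$. For $1\ne c\in C$, the group
$\langle\Gamma,s\mid s\gamma s^{-1}=c\rangle$ is hyperbolic relative to
$C$, and $H$ is suitable in it \cite[Corollary 2.16]{HO}.
\item[(4)] For each $s\in\Gamma$ there is $w\in H$ such that the quotient
of $\Gamma$ by the relation $sw=1$ is torsion free, contains $C$, and is
hyperbolic relative to $C$, and the image of $H$ is suitable
(\cite[Theorem 2.4 and its proof]{O}; see also \cite[Theorem 2.1]{BO}).
\end{enumerate}

\begin{theorem}\label{any}
For every sequence $r_1,r_2,\dots$ of positive integers there are a
torsion free $2$-generated group $G$ and an automorphism $\phi$ of $G$
with $R(\phi^n)=r_n$ for all $n\ge1$.
\end{theorem}

\begin{proof}
All groups in the construction carry compatible homomorphisms $\deg$ to
$\Z$, and all stable letters have degree $0$.

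Start with the free abelian group on $t$ and $u_{n,i}$
($n\ge1$, $2\le i\le r_n$), where $\deg t=1$ and $\deg u_{n,i}=n$. It has
the following property: it is torsion free, the elements $t$ and $u_{n,i}$
are pairwise non-conjugate, and no $u_{n,i}$ is a proper power. In a group
with this property, let $y$ have degree $n>0$ and not be conjugate to any
$u_{n,i}$. Then no $u_{m,i}$ is conjugate into $\langle y\rangle$ or
$\langle t^n\rangle$. By (1), the property survives when we adjoin a
stable letter conjugating $y$ to $t^n$. It also survives ascending unions.
Treat all elements in turn, and repeat this process countably many times.
We obtain a countable torsion free group $C$ whose conjugacy classes of
degree $n>0$ are represented, without repetition, by
\begin{equation}\label{reps}
t^n,\ u_{n,2},\ \dots,\ u_{n,r_n}.
\end{equation}

Let $\Gamma_0=C*H$, where $H$ is free on two generators of degree $0$.
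Enumerate the elements of $\Gamma_0$ as $g_1,g_2,\dots$. We build
successive torsion free quotients $\Gamma_i$, each containing $C$ and
hyperbolic relative to it, in which the image of $H$ is suitable.
\begin{itemize}
\item If $\deg g_i=0$, apply (4) to $g_i\in\Gamma_{i-1}$. This puts $g_i$
in the image of $H$.
\item If $\deg g_i>0$ and $g_i$ is not conjugate into $C$ in
$\Gamma_{i-1}$, take $\gamma$ as in (3) with $\deg\gamma>0$. Apply (3)
with $c=t^{\deg\gamma}$, and then apply (4) to the stable letter. The
result is a quotient of $\Gamma_{i-1}$ in which $g_i$ is conjugate into
$C$.
\item Otherwise put $\Gamma_i=\Gamma_{i-1}$.
\end{itemize}
All added relators have degree $0$, so $\deg$ passes to each $\Gamma_i$
and to the direct limit $\Gamma$.

The kernel $G$ of $\deg:\Gamma\to\Z$ is the image of $H$, so it is
$2$-generated. Every element of $\Gamma$ of degree $n>0$ is conjugate to
one of the elements (\ref{reps}). By (2) these are pairwise non-conjugate
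in every $\Gamma_i$, and hence in $\Gamma$. They commute with $t$, so each
of their $\Gamma$-classes is a single $G$-class. Thus $Gt^n$ consists of
exactly $r_n$ classes under conjugation by $G$. Let $\phi$ be conjugation
by $t$.
\end{proof}

\begin{example}
Take $r_1=1$ and $r_n=2$ for $n>1$. Then (\ref{gauss}) fails for every
prime $n$, and $R_\phi(z)=e^{-z}(1-z)^{-2}$ is transcendental. For
$r_n=n!$ the zeta function has radius of convergence zero.
\end{example}

We do not know whether $R_\phi(z)$ is rational for every tame endomorphism
of a finitely generated residually finite group. Our proof of the
congruences also leaves open the twisted Burnside--Frobenius theorem for
these groups.

\end{document}
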